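\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Spu}{\mathrm{Spu}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\ess}{\hat\sigma_{\rm ess}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{Spectral Pollution in a Split Basis\\
\large (A Short Proof of the Lewin--S\'er\'e Theorem)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
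\maketitle

\begin{abstract}
Lewin and S\'er\'e located the spurious eigenvalues that a self-adjoint operator can have in Galerkin bases compatible with a fixed splitting $\gH=P\gH\oplus(1-P)\gH$. We give a short, self-contained proof of their theorem, under the same hypotheses. The spurious eigenvectors are given by one explicit formula, and they solve the discretized equation exactly.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The subject of this note is \emph{spectral pollution}. When a self-adjoint operator $A$ is compressed to larger and larger finite-dimensional spaces, some eigenvalues of the resulting matrices may converge to a point outside $\sigma(A)$. If the spaces are arbitrary, this can happen anywhere in the gaps of the extended essential spectrum $\ess(A)$. That result goes back to Pokrzywa \cite{Pok} and Descloux \cite{Des} for bounded operators, and to Levitin and Shargorodsky \cite{LevSha} for unbounded ones.

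In many computations the basis respects a splitting $\gH=P\gH\oplus(1-P)\gH$, for instance into upper and lower spinors for a Dirac operator. The main abstract result of Lewin and S\'er\'e \cite[Theorem 2.1]{LewSer} says exactly which pollution survives this constraint. Let $[a,b]$, $[c_+,d_+]$ and $[c_-,d_-]$ be the convex hulls of the extended essential spectra of $A$ and of its two diagonal blocks, labelled so that $c_-\leq c_+$. Then the closure of the set of spurious eigenvalues, together with $\ess(A)$, is
$$[a,d_-]\cup[c_+,b].$$
Applications to Dirac and periodic Schr\"odinger operators are given in \cite{LewSer}; see also the review \cite{LewSer2} and the related perturbation theory in \cite{BBL}.

Most of the proof in \cite{LewSer}, which is the only complete one we know of, is spent on producing pollution. The theorem of Levitin and Shargorodsky, applied to each block, covers the intervals $[c_\pm,d_\pm]$. To reach the remaining points, a Weyl sequence of $A$ is first corrected so that both of its normalized components tend weakly to zero. One component is then rotated towards a Weyl sequence of a block, and an eigenvalue of a $2\times2$ matrix is followed along the rotation. Finally, an asymptotic decoupling lemma inserts the resulting vectors into a Galerkin basis.

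\bigskip

We replace all of these steps by a single computation. Let $c_+<\lambda<b$. Since $\lambda<b$, some $2\times2$ split compression of $A$ has an eigenvector $u=u^++u^-$ with eigenvalue $\mu>\lambda$. Since $\lambda>c_\pm$, each block contains a vector $z^\pm$ with $\pscal{z^\pm,(A-\lambda)z^\pm}=-1$ that is decoupled from all the vectors chosen before it. Then
$$x=u+\sqrt{\mu-\lambda}\,\big(\norm{u^+}\,z^++\norm{u^-}\,z^-\big)$$
is an eigenvector with eigenvalue exactly $\lambda$ for the compression of $A$ to $\Span(x^+,x^-)$. Thus every split space can be enlarged by at most two vectors so as to acquire the eigenvalue $\lambda$ (Proposition \ref{prop:add}). The construction needs no Weyl sequence, no deformation and no error estimate, and it treats all of $(c_+,b)$ at once. The Levitin--Shargorodsky theorem is not used, and is recovered by taking $P=0$. Table \ref{table} summarizes the whole proof.

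\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Position of $\lambda\notin\sigma(A)$} & \textbf{Spurious?} & \textbf{Reason}\\
\hline\hline
$\lambda<a$ & no & inequality \eqref{eq:coercive} with $J=1$\\
\hline
$a<\lambda<\min(d_-,d_+)$ & yes & formula \eqref{eq:x} for $\lambda-A$\\
\hline
$d_-<\lambda<c_+$ & no & inequality \eqref{eq:coercive} with $J=2P-1$\\
\hline
$c_+<\lambda<b$ & yes & formula \eqref{eq:x} for $A-\lambda$\\
\hline
$b<\lambda$ & no & inequality \eqref{eq:coercive} with $J=-1$\\
\hline
\end{tabular}
\caption{The five cases in the proof of Theorem \ref{thm:main}.}
\label{table}
\end{table}

Several ingredients come from earlier work. Exact spurious eigenvalues were obtained by Levitin and Shargorodsky \cite[Theorem 2.1]{LevSha} by combining two decoupled vectors. Their vectors lie in spectral subspaces of $A$, which in general do not respect the splitting. Choosing vectors orthogonal to a given finite-dimensional space is standard in the theory of the essential numerical range \cite{BMT}. The $2\times2$ split compressions, also used in \cite{LewSer}, are those that define the quadratic numerical range \cite{LanTre}. For the \emph{absence} of pollution we claim no new idea. We follow \cite{LewSer}, including the weak convergence of spurious eigenvectors (see also \cite{DavPlu}), and only merge three cases into one inequality, in the multiplier form developed by B\"ogli and Marletta \cite{BogMar}.

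Section \ref{sec:prelim} contains the definitions and a form of the min-max principle. The theorem is stated and proved in Section \ref{sec:main}. From outside, we use only the spectral theorem and Weyl's criterion for the essential spectrum.

\section{Split bases and spurious eigenvalues}\label{sec:prelim}

Throughout, $A$ is a self-adjoint operator on a separable infinite-dimensional Hilbert space $\gH$, and $P$ is an orthogonal projector on $\gH$.

\paragraph{Notation.}
We put $P^+=P$, $P^-=1-P$, $\gH^\pm=P^\pm\gH$ and $x^\pm=P^\pm x$. Scalar products are linear in the second variable. If $V\subset D(A)$ has finite dimension, $A_{|V}$ is the compression of $A$ to $V$. Thus $x\in V$ satisfies $A_{|V}x=\mu x$ if and only if $\pscal{y,Ax}=\mu\pscal{y,x}$ for all $y\in V$.

For a self-adjoint operator $T$, the set $\ess(T)$ is its essential spectrum, with $-\infty$ added if $T$ is unbounded below and $+\infty$ added if $T$ is unbounded above. Intervals and closures are taken in $[-\infty,+\infty]$. We agree that $[s,t]=\emptyset$ when $t<s$, and that $\inf\emptyset=+\infty$, $\sup\emptyset=-\infty$.

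\begin{definition}[$P$-spurious eigenvalues \cite{LewSer}]
A \emph{split space} is a finite-dimensional subspace $V\subset D(A)$ such that $V=P^+V\oplus P^-V$. A real number $\lambda\notin\sigma(A)$ is \emph{$P$-spurious} if there are split spaces $V_1\subset V_2\subset\cdots$, whose union is a core for $A$, such that ${\rm dist}\big(\lambda,\sigma(A_{|V_n})\big)\to0$. The set of these numbers is written $\Spu(A,P)$.
\end{definition}

We need the following standard fact, whose proof we recall.

\begin{lemma}[Min-max principle]\label{lem:minmax}
Let $T$ be a self-adjoint operator on a Hilbert space, let $\cD$ be a core for $T$, and let $m=\inf\ess(T)$.
\begin{enumerate}
\item[(i)] If $m<0$, then for every finite-dimensional subspace $F$ there is $x\in\cD\cap F^\perp$ with $\pscal{x,Tx}<0$.
\item[(ii)] If $m>0$, then there are $\epsilon>0$ and a bounded finite-rank operator $K$ such that $\pscal{x,Tx}\geq\epsilon\norm{x}^2-\pscal{x,Kx}$ for all $x\in D(T)$.
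\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projector $\chi_{(-\infty,0)}(T)$ has infinite rank. So there are $k=\dim F+1$ vectors $f_1,\dots,f_k\in D(T)$ for which the matrix $(\pscal{f_i,Tf_j})$ is negative definite. This condition is open for the graph norm, so we may take the $f_i$ in $\cD$. Some nontrivial linear combination of them is orthogonal to $F$.

(ii) Take $0<\epsilon<m$. The spectrum of $T$ below $\epsilon$ consists of finitely many eigenvalues of finite multiplicity. Hence $K=\max(\epsilon-T,0)$ has finite rank, and $T+K\geq\epsilon$.
\end{proof}

\section{Location of the polluted spectrum}\label{sec:main}

\subsection{The theorem}

Assume that $A$ has a core $\cC$ with $P\cC\subset D(A)$, and that $P^\pm AP^\pm$ is essentially self-adjoint on $P^\pm\cC$, as an operator in $\gH^\pm$. Call its closure $A_\pm$, and set
$$a=\inf\ess(A),\qquad b=\sup\ess(A),\qquad c_\pm=\inf\ess(A_\pm),\qquad d_\pm=\sup\ess(A_\pm).$$

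\begin{theorem}[Lewin and S\'er\'e \cite{LewSer}]\label{thm:main}
Under these assumptions, if $c_-\leq c_+$, then
\begin{equation}\label{eq:main}
\overline{\Spu(A,P)}\cup\ess(A)=[a,d_-]\cup[c_+,b].
\end{equation}
\end{theorem}

\begin{remark}
The condition $c_-\leq c_+$ only fixes which block is called $A_+$. None of the operators is assumed to be semibounded, any of the endpoints may be infinite, and $P$ need not preserve $D(A)$.
\end{remark}

\subsection{Adding a prescribed eigenvalue}

The next proposition is the heart of the proof. It concerns the open set
$$I=\big(a,\min(d_-,d_+)\big)\cup\big(\max(c_-,c_+),b\big),$$
and it does not use the condition $c_-\leq c_+$.

\begin{proposition}[Exact pollution]\label{prop:add}
Let $\lambda\in I$. Every split space $V$ is contained in a split space $W$ such that $\lambda\in\sigma(A_{|W})$.
\end{proposition}

\begin{proof}
Replace $A$ by $\lambda-A$ if $\lambda$ lies in the first interval of $I$, and by $A-\lambda$ otherwise. We may then assume that $\lambda=0$ and $c_\pm<0<b$.

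Apply Lemma \ref{lem:minmax}(i) to $-A$, with $F=P^+AV+P^-AV$. It gives $v\in\cC$ with $\pscal{v,Av}>0$ and $v^\pm\perp AV$. The split space $U=\Span(v^+,v^-)$ is therefore orthogonal to $AV$, and $A_{|U}$ has an eigenvalue $\mu>0$. Let $u$ be a corresponding eigenvector. Since $u^\pm\in U$, we have
\begin{equation}\label{eq:u}
\pscal{u^\pm,Au}=\mu\norm{u^\pm}^2.
\end{equation}
Next apply Lemma \ref{lem:minmax}(i) to $A_+$ with $F=P^+A(V+U)$, which gives a vector $z^+\in P^+\cC$. Then apply it to $A_-$ with $F=P^-A(V+U+\C z^+)$, which gives $z^-\in P^-\cC$. After rescaling,
\begin{equation}\label{eq:z}
\pscal{z^\pm,Az^\pm}=-1,\qquad z^\pm\perp A(V+U),\qquad z^-\perp Az^+.
\end{equation}
Define
\begin{equation}\label{eq:x}
\boxed{\;x=u+\sqrt{\mu}\,\big(\norm{u^+}\,z^++\norm{u^-}\,z^-\big)\;}
\end{equation}
and $W=V+\Span(x^+,x^-)$. By \eqref{eq:z} and the symmetry of $A$, all cross terms in $\pscal{x^\pm,Ax}$ vanish, so \eqref{eq:u} gives
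$$\pscal{x^\pm,Ax}=\pscal{u^\pm,Au}+\mu\norm{u^\pm}^2\pscal{z^\pm,Az^\pm}=0.$$
Moreover $\pscal{y,Ax}=\pscal{Ay,x}=0$ for all $y\in V$. Hence $A_{|W}x=0$. Finally $x\neq0$, because $\pscal{u,Ax}=\mu\norm{u}^2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Sigma$ for the left side of \eqref{eq:main} and $R$ for the right side. Both sets are closed.

\paragraph{Step 1.} We show that $R\subset\Sigma$ when $P$ has infinite rank, so that $c_+\leq d_+$.

Let $\lambda\in I$. Since $D(A)$ is separable for the graph norm, $\cC$ contains a sequence $(e_n)$ which is dense for that norm. Start from $V_0=\{0\}$. Proposition \ref{prop:add} gives, by induction, split spaces $V_n$ with
\begin{equation}\label{eq:Vn}
V_n\supset V_{n-1}+\Span(e_n^+,e_n^-),\qquad\lambda\in\sigma(A_{|V_n}).
\end{equation}
Their union is a core, so $I\setminus\sigma(A)\subset\Spu(A,P)$. Thus $\Sigma$ contains the open set $I$, except possibly for the countably many discrete eigenvalues of $A$. Being closed, it contains $\overline I$. It also contains $a$ and $b$, so
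$$\Sigma\;\supset\;\overline I\cup\{a,b\}\;\supset\;[a,\min(d_-,d_+)]\cup[c_+,b].$$
If $d_-\leq d_+$, the last set is $R$. Otherwise it is $[a,d_+]\cup[c_+,b]$, which contains $[a,b]$, and it suffices to check that $d_-\leq b$. Suppose that $b<t<d_-$. By Lemma \ref{lem:minmax}(ii) for $t-A$, we have $\pscal{x,(t-A)x}\geq0$ for all $x\in D(A)$ orthogonal to a certain finite-dimensional space. This contradicts Lemma \ref{lem:minmax}(i) for $t-A_-$.

\paragraph{Step 2.} We show that $R\subset\Sigma$ when $P$ has finite rank.

Here $c_+=+\infty$, so $R\subset[a,d_-]\cup\{b\}$. The proof of Proposition \ref{prop:add} now works for every $\lambda\in(a,d_-)$. Indeed, after replacing $A$ by $\lambda-A$ we have $c_-<0<b$. Adding $\gH^+$ to the first space $F$ forces $v^+=u^+=0$, so $z^+$ is not needed and can be set to $0$. The construction \eqref{eq:Vn}, with $(a,d_-)$ in place of $I$, gives $\Sigma\supset\overline{(a,d_-)}\cup\{a,b\}\supset R$.

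\paragraph{Step 3.} We show that $\Sigma\subset R$.

If $+\infty$ or $-\infty$ belongs to $\ess(A)$, it equals $b$ or $a$ respectively, and it lies in $R$. As $R$ is closed, it remains to show that a real number $\lambda\notin R$ is neither in $\sigma_{\rm ess}(A)$ nor $P$-spurious. Such a number satisfies $\lambda<a$, or $\lambda>b$, or $d_-<\lambda<c_+$. Put $J=1$, $J=-1$ or $J=P^+-P^-$ accordingly. We claim that, for some $\epsilon>0$ and some bounded finite-rank operator $K$,
\begin{equation}\label{eq:coercive}
{\rm Re}\,\pscal{Jx,(A-\lambda)x}\geq\epsilon\norm{x}^2-\pscal{x,Kx}\qquad\text{for all }x\in D(A).
\end{equation}
In the first two cases this is Lemma \ref{lem:minmax}(ii). In the third case we have, for $x\in\cC$,
$${\rm Re}\,\pscal{Jx,(A-\lambda)x}=\pscal{x^+,(A_+-\lambda)x^+}+\pscal{x^-,(\lambda-A_-)x^-}.$$
Lemma \ref{lem:minmax}(ii) applies to both terms and gives \eqref{eq:coercive} on $\cC$. The inequality extends to $D(A)$ because both sides are continuous for the graph norm.

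By \eqref{eq:coercive}, there is no sequence $(x_n)\subset D(A)$ with
\begin{equation}\label{eq:sing}
\norm{x_n}=1,\qquad x_n\wto0,\qquad\pscal{Jx_n,(A-\lambda)x_n}\to0.
\end{equation}
Weyl's criterion therefore shows that $\lambda\notin\sigma_{\rm ess}(A)$. Suppose that $\lambda$ is $P$-spurious, and let $x_n\in V_n$ be normalized eigenvectors of $A_{|V_n}$ with eigenvalues $\lambda_n\to\lambda$. Then
$$\pscal{(A-\lambda)y,x_n}=\pscal{y,(A-\lambda)x_n}=(\lambda_n-\lambda)\pscal{y,x_n}\qquad\text{for all }y\in V_n.$$
The space $(A-\lambda)\bigcup_nV_n$ is dense in $\gH$, since $\bigcup_nV_n$ is a core and $\lambda\notin\sigma(A)$. Fixing $y$ in this identity thus gives $x_n\wto0$. Since $V_n$ is split, we may also take $y=Jx_n$, which gives the last condition in \eqref{eq:sing}. This contradiction proves the theorem.\qed

\subsection{Two complements}

The same proof gives slightly more than \eqref{eq:main}. First, the closure can be removed.

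\begin{corollary}[The spurious set itself]
Under the assumptions of Theorem \ref{thm:main},
$$\Spu(A,P)=\big([a,d_-]\cup[c_+,b]\big)\cap\big(\R\setminus\sigma(A)\big).$$
\end{corollary}

\begin{proof}
Step 3 gives one inclusion. Steps 1 and 2 show that $R\subset\overline I\cup\{a,b\}$, where $I$ is to be read as $(a,d_-)$ if $P$ has finite rank. A real point of $R\setminus\sigma(A)$ differs from $a$ and $b$, so it is the limit of a sequence $\lambda_n\in I$. Use $\lambda_n$ at the $n$th stage of \eqref{eq:Vn}.
\end{proof}

Second, essential self-adjointness can be replaced by semiboundedness of the blocks. In that setting, \cite{LewSer} obtains only the inclusion $\subset$ in \eqref{eq:main}.

\begin{corollary}[Friedrichs extensions]
Theorem \ref{thm:main} remains true if the operators $P^\pm AP^\pm$ are only assumed to be semibounded on $P^\pm\cC$, with $A_\pm$ their Friedrichs extensions.
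\end{corollary}

\begin{proof}
Essential self-adjointness was used only to apply Lemma \ref{lem:minmax}(i) with $\cD=P^\pm\cC$. When $T$ is semibounded, above or below, the negative definiteness of $(\pscal{f_i,Tf_j})$ is also an open condition for the form norm. It is then enough that $\cD\subset D(T)$ be a form core, and $P^\pm\cC$ is a form core for the Friedrichs extension by construction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BogMar} S.~B\"ogli and M.~Marletta, Essential numerical ranges for linear operator pencils, \emph{IMA J. Numer. Anal.} \textbf{40} (2020), 2256--2308.

\bibitem{BMT} S.~B\"ogli, M.~Marletta and C.~Tretter, The essential numerical range for unbounded linear operators, \emph{J. Funct. Anal.} \textbf{279} (2020), 108509.

\bibitem{BBL} L.~Boulton, N.~Boussa\"{\i}d and M.~Lewin, Generalised Weyl theorems and spectral pollution in the Galerkin method, \emph{J. Spectr. Theory} \textbf{2} (2012), 329--354.

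\bibitem{DavPlu} E.~B.~Davies and M.~Plum, Spectral pollution, \emph{IMA J. Numer. Anal.} \textbf{24} (2004), 417--438.

\bibitem{Des} J.~Descloux, Essential numerical range of an operator with respect to a coercive form and the approximation of its spectrum by the Galerkin method, \emph{SIAM J. Numer. Anal.} \textbf{18} (1981), 1128--1133.

\bibitem{LanTre} H.~Langer and C.~Tretter, Spectral decomposition of some nonselfadjoint block operator matrices, \emph{J. Operator Theory} \textbf{39} (1998), 339--359.

\bibitem{LevSha} M.~Levitin and E.~Shargorodsky, Spectral pollution and second-order relative spectra for self-adjoint operators, \emph{IMA J. Numer. Anal.} \textbf{24} (2004), 393--416.

\bibitem{LewSer} M.~Lewin and \'E.~S\'er\'e, Spectral pollution and how to avoid it (with applications to Dirac and periodic Schr\"odinger operators), \emph{Proc. London Math. Soc.} \textbf{100} (2010), 864--900; arXiv:0812.2153.

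\bibitem{LewSer2} M.~Lewin and \'E.~S\'er\'e, Spurious modes in Dirac calculations and how to avoid them, in \emph{Many-Electron Approaches in Physics, Chemistry and Mathematics} (V.~Bach and L.~Delle Site, eds.), Springer, 2014; arXiv:1306.5401.

\bibitem{Pok} A.~Pokrzywa, Method of orthogonal projections and approximation of the spectrum of a bounded operator, \emph{Studia Math.} \textbf{65} (1979), 21--29.

\end{thebibliography}

\end{document}
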